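# Vanishing viscosity in boundary feedback stabilization: exact decay rates and the sharp robustness margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ transport equations coupled by an arbitrary boundary matrix, some of which carry a small viscosity $\eta$. We determine the limit of the spectral abscissa in every joint regime of vanishing viscosity and velocity errors in the viscous equations. We also prove decay estimates for solutions that are uniform in $\eta$. For the feedback loop of Bastin, Coron and Hayat, we show that the admissible velocity error is asymptotic to $\mu_*\sqrt\eta$, with $\mu_*\approx3.19$, and we find the oscillating correction to the decay rate $\ln2$. We also prove their conjecture on destabilization by viscosity, with the exact asymptotic growth rate.

## 1. Known results and what is new

Bastin, Coron and Hayat [1] studied, with $v_1=v_2$, the loop

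$$
\begin{gathered}
\partial_ty_j+v_j\partial_xy_j=\eta\,\partial_x^2y_j,\qquad \partial_xy_j(t,1)=0\qquad(j=1,2;\ 0<x<1),\\
y_1(t,0)=y_2(t,1)-y_1(t-1,1),\qquad y_2(t,0)=y_1(t,1).
\end{gathered}\tag{1}
$$

Let $\sigma(\eta;v_1,v_2)$ be its spectral abscissa, and put $\sigma_\eta=\sigma(\eta;1,1)$. Without viscosity, arbitrarily small velocity errors destabilize this loop. The main theorem of [1] is
$$\limsup_{\eta\to0}\sigma_\eta\le-\ln2 .$$
The second theorem of [1] says that this bound nearly persists for velocity errors below an unspecified threshold depending on $\eta$. Conjecture 1 of [1] is that $\ln 2$ is optimal. Conjecture 2 is that the abscissa $\tilde\sigma_\eta$ of

$$
\partial_ty+\partial_xy=\eta\,\partial_x^2y,\qquad \partial_xy(t,1)=0,\qquad y(t,0)=y(t,1)-y(t-1,0)\tag{2}
$$

satisfies $\liminf_{\eta\to0}\tilde\sigma_\eta\ge0$.

The strongest later results that I know concern two variants of (1). The exact limit $-\ln2$ was proved for a viscous fluid model in [2], and for fourth-order diffusion by Cerpa and Labra [3]. I therefore do not count the value of this limit as new. In [3], as in [1], the size of the admissible error is not estimated. These results are spectral: according to [3], deducing decay of solutions is open for the models of [2] and [3]. For inviscid plants with a first-order filter of time constant $T$ in the controller, Michiels, Bribiesca-Argomedo and Auriol [4] give a sufficient condition of the form "mismatch $<cT$".

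This paper proves the following.

* **A general theorem.** We obtain the exact limiting abscissa for any boundary matrix, variable coefficients and all error regimes, together with decay of solutions uniformly in $\eta$ (Theorem 1).
* **Sharp results for (1).** We obtain the robustness margin with its exact constant, the second term of $\sigma_\eta$, an explicit stability region and optimal gains (Theorem 3).
* **A strong form of Conjecture 2.** System (2) is unstable for every $\eta>0$, and we find its asymptotic growth rate (Theorem 4).

The models of [2] and [3] are not treated here.

The proofs use several existing ideas. Replacing frequencies by points of a torus comes from the Hale–Silkowski theory [5, Chapter 9]. The role of the frequencies $\eta^{-1/2}$ is visible in [1], and [3] interprets diffusion as a filter. The product formula in Lemma 6 is classical for hitting times of diffusions [6].

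## 2. Statements

Fix a real $n\times n$ matrix $K$, a set $V\subset\{1,\dots,n\}$ of viscous channels, delays $\tau_j>0$ for $j\notin V$, and $L\ge1$. A *system* $S$ consists of a number $\eta>0$ and functions $v_j,d_j\in C^1[0,1]$, $j\in V$, with
$$L^{-1}\le v_j,d_j\le L,\qquad |v_j'|,|d_j'|\le L.$$
Its equations are

$$
\begin{aligned}
&\partial_ty_j+v_j(x)\partial_xy_j=\eta\, d_j(x)\partial_x^2y_j,\quad \partial_xy_j(t,1)=0 &&(j\in V),\\
&\partial_ty_j+\tau_j^{-1}\partial_xy_j=0&&(j\notin V),\\
&y(t,0)=Ky(t,1).
\end{aligned}\tag{3}
$$

Solutions are understood through Duhamel's formula (Section 3). Put
$$\tau_j=\int_0^1\frac{dx}{v_j},\quad a_j=\int_0^1\frac{d_j}{v_j^3}\,dx\quad(j\in V),\qquad a_j=0\quad(j\notin V).$$
Let $f_j$ be the transfer function from $y_j(\cdot,0)$ to $y_j(\cdot,1)$. As in [1], the abscissa $\sigma(S)$ is the supremum of the real parts of the zeros of
$$\Delta(s)=\det\big(I-K\operatorname{diag}f_j(s)\big).$$
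Throughout, $\sup\emptyset=-\infty$.

Call a sequence of systems $S_k$ *regular* if $\eta_k\to0$, $\tau^k\to\tau$, $a^k\to a$, and
$$\ell(m)=\lim_k \frac{m\cdot\tau^k}{\sqrt{\eta_k}}\in[-\infty,\infty]\quad\text{exists for every }m\in\mathbb Z^n .$$
By a diagonal argument, every sequence with $\eta_k\to0$ has a regular subsequence.

The subgroup $\Lambda=\{m:|\ell(m)|<\infty\}$ records the integer relations between travel times that hold up to $O(\sqrt{\eta_k})$. Let $Q\subset\mathbb C^n$ be the closure of
$$\Big\{\big(e^{-i\theta_j-a_j\xi^2}\big)_j:\ \theta\in\mathbb R^n,\ \xi\in\mathbb R,\ \ m\cdot\theta\equiv\ell(m)\xi\ (\mathrm{mod}\ 2\pi)\ \ \forall m\in\Lambda\Big\},$$
and set
$$\Sigma=\sup\big\{\sigma\in\mathbb R:\ \det\big(I-K\operatorname{diag}(q_je^{-\sigma\tau_j})\big)=0\text{ for some }q\in Q\big\}.$$

**Theorem 1.**

(a) Along every regular sequence, $\sigma(S_k)\to\Sigma$.

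(b) For each $\sigma>\Sigma$ there is $C$ such that, for all large $k$, the solutions of $S_k$ satisfy
$$\sup_{0\le x\le1}\|e^{-\sigma t}y(\cdot,x)\|_{L^p(0,\infty)}\le C\|y(0,\cdot)\|_{L^p(0,1)},\qquad1\le p\le\infty.\tag{4}$$

(c) For any fixed system, with $\eta>0$ arbitrary, (4) holds with $C=C(S,\sigma)$ whenever $\sigma>\max\{\sigma(S),-1/(4L^3\eta)\}$.

For $p=\infty$, (4) is the usual bound $\|y(t)\|_\infty\le Ce^{\sigma t}\|y(0)\|_\infty$. Each zero of $\Delta$ gives a solution $e^{st}Y(x)$. Hence the threshold $\Sigma$ in (b) is optimal, and $\sigma(S)<0$ is equivalent to exponential stability in the sup norm.

For coefficients independent of $\eta$, we have $\Lambda=\{m:m\cdot\tau=0\}$ and $\ell=0$ on $\Lambda$. Call the resulting limit $\Sigma_0$. Recall the Silkowski radius $\bar\rho(K)=\max_\theta\rho(K\operatorname{diag}e^{i\theta_j})$, where $\rho$ is the spectral radius.

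**Corollary 2.** Fix nominal coefficients, with data $\tau,a$. Let $S'$ denote a system with data $\eta,\tau',a'$.

(a) If $\Sigma_0<0$, there is $c>0$ such that $\sigma(S')\le-c$ whenever $\eta\le c$, $|a'-a|\le c$ and $|\tau'-\tau|\le c\sqrt\eta$.

(b) If all channels are viscous and $\bar\rho(K)>1$, there is $\nu\in\mathbb R^n$ such that $\sigma(S')>0$ whenever $\tau'=\tau+\sqrt\eta\,\nu$ and $\eta$ is small.

For the loop (1), define
$$M(\mu)=\max_{\xi\in\mathbb R}\ e^{-\xi^2}\big|1-e^{-\xi^2+i\mu\xi}\big|,\qquad M(\pm\infty)=2 .$$
We shall see that $M$ is even and increases continuously and strictly from $1/4$ to $2$ on $[0,\infty]$. Let $\mu_*>0$ solve $M(\mu_*)=1$. Numerically $\mu_*\approx3.19$; this value is not used in the proofs.

**Theorem 3.**

(a) If $\eta\to0$, $v_1,v_2\to1$ and $(v_2-1)/\sqrt\eta\to\mu\in[-\infty,\infty]$, then
$$\sigma(\eta;v_1,v_2)\to\tfrac12\ln M(\mu).$$
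In particular, the largest $\varepsilon_*(\eta)$ such that $\sigma(\eta;1+\varepsilon,1+\varepsilon)<0$ for all $|\varepsilon|<\varepsilon_*(\eta)$ satisfies $\varepsilon_*(\eta)\sim\mu_*\sqrt\eta$.

(b) With $D_\eta=\operatorname{dist}\big(\sqrt{(\ln2)/\eta},\ \frac\pi2+\pi\mathbb Z\big)$,
$$\sigma_\eta=-\ln2+\big(\tfrac12-2D_\eta^2\big)\,\eta\ln2+O(\eta^{3/2}).$$
Thus $\sigma_\eta+\ln2$ changes sign infinitely often as $\eta\to0$.

(c) If $v_1=v_2=1/\tau$ and $(|\tau-1|+\eta\tau^2)^2\le2\eta\tau^3-5\eta^2\tau^4$, then (1) is exponentially stable. For $\tau=1$ this covers all $0<\eta\le1/3$.

(d) Let $v_1=v_2=1$, and replace the feedback $-y_1(t-1,1)$ by $-2k_1y_1(t,1)-k_2y_1(t-1,1)$. The smallest limiting abscissa over $(k_1,k_2)\in\mathbb R^2$ is $-\ln(1+\sqrt2)$. It is attained at $(0,2\sqrt2-2)$.

**Theorem 4.** For every $\eta>0$, system (2) has infinitely many eigenvalues with positive real part. As $\eta\to0$,
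$$\tilde\sigma_\eta\sim3e^{-2/3}\Big(\frac{\pi\eta}4\Big)^{1/3}\exp\Big(-\Big(\frac\pi4\Big)^{2/3}\eta^{-1/3}\Big).$$

## 3. One channel

We drop the index $j$. The norm of a measure is its total variation, and $N(t_0,w)$ is the Gaussian law with mean $t_0$ and variance $w$.

For a viscous channel, let $A=-\eta d\,\partial_x^2+v\,\partial_x$, with the Dirichlet condition at $0$ and the Neumann condition at $1$. This is a regular Sturm–Liouville operator, with eigenvalues $\lambda_1<\lambda_2<\cdots$, and $e^{-tA}$ preserves positivity. For $b\ge0$,
$$|e^{-tA}z^0|(x)\le\|z^0\|_\infty\exp\big(bx-(b/L-\eta Lb^2)t\big),\tag{5}$$
because the right side is a supersolution. Taking $b=1/(2L^2\eta)$ gives
$$\lambda_1\ge R_\eta:=1/(4L^3\eta).$$

By the maximum principle and (5), $(e^{-tA}1)(x)$ decreases to $0$ as $t\to\infty$. It therefore equals $h_x((t,\infty))$ for a probability measure $h_x$ on $[0,\infty)$. Duhamel's formula for initial datum $z^0$ and boundary input $u$ reads
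$$y(t,x)=z(t,x)+(h_x*u)(t),\qquad z(t,\cdot)=e^{-tA}z^0.\tag{6}$$
For an inviscid channel the same formula holds with $h_x=\delta_{\tau x}$ and $z(t,x)=z^0(x-t/\tau)\mathbf 1_{t<\tau x}$. In both cases write $h$ for the measure at $x=1$. Its Laplace transform is $f$.

The solution of (3) is given by (6) in each channel, where $u=y(\cdot,0)$ solves
$$u=K\big(\operatorname{diag}(h_j)*u+z(\cdot,1)\big).\tag{7}$$
Here $h_j$ is the measure $h$ of channel $j$. Since $h_j(\{0\})=0$, this Volterra equation has a unique locally integrable solution.

We shall use an elementary estimate. If $-\eta d\,g'+vg=\Phi$ on $[0,1]$, variation of constants gives
$$|g(x)|\le|g(1)|e^{-(1-x)/(L^2\eta)}+\frac L\eta\int_x^1e^{-(x'-x)/(L^2\eta)}|\Phi(x')|\,dx'.\tag{8}$$
In particular,
$$\|g\|_1\le L^2\eta|g(1)|+L^3\|\Phi\|_1,\qquad \|g\|_\infty\le|g(1)|+L^3\|\Phi\|_\infty .$$

**Lemma 5.** Let $\sigma\in\mathbb R$. There is $C$ such that, for all systems with $\eta$ small, all $x$ and all $p\in[1,\infty]$,
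$$\|e^{-\sigma t}h_x\|\le C,\qquad\|e^{-\sigma t}z(\cdot,x)\|_{L^p(0,\infty)}\le C\|z^0\|_p .$$
For any fixed system, such bounds hold whenever $\sigma>-R_\eta$.

*Proof.* The inviscid case is immediate. In the viscous case, (5) with $b=L(|\sigma|+2)$ gives decay at rate at least $|\sigma|+1$ for small $\eta$. This proves the first bound and the case $p=\infty$.

For $p=1$ we may assume $z^0\ge0$. Then $w(x)=\int_0^\infty e^{-\sigma t}z(t,x)\,dt$ solves
$$-\eta d\,w''+vw'=z^0-\sigma w,\qquad w(0)=w'(1)=0.$$
Take $b=4L^3|\sigma|+1$ and $\eta\le1/(2L^2b)$. By (8) applied to $w'$, and since $w(0)=0$,
$$\|e^{-bx}w'\|_1\le2L^3\big(\|z^0\|_1+|\sigma|\,\|e^{-bx}w\|_1\big),\qquad \|e^{-bx}w\|_1\le b^{-1}\|e^{-bx}w'\|_1.$$
Hence $\|w\|_\infty\le4L^3e^b\|z^0\|_1$. Riesz–Thorin interpolation gives the remaining $p$.

For a fixed system, use (5) with $b=1/(2L^2\eta)$ and the boundedness of the Green function of $A+\sigma$. ∎

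**Lemma 6.** For a viscous channel,
$$f(s)=\prod_\alpha(1+s/\lambda_\alpha)^{-1},\tag{9}$$
and, with constants depending only on $L$,
$$T_1:=\sum_\alpha\lambda_\alpha^{-1}=\tau+O(\eta),\qquad T_2:=\sum_\alpha\lambda_\alpha^{-2}=2a\eta+O(\eta^2).$$

*Proof.* Let $\varphi(x,s)$ solve $\eta d\,\varphi''-v\varphi'=s\varphi$ with $\varphi(1)=1$ and $\varphi'(1)=0$. Then $f=1/\varphi(0,\cdot)$. By Sturm–Liouville theory, $\varphi(0,\cdot)$ is entire of order at most $1/2$, and its zeros are the numbers $-\lambda_\alpha$, all simple. Since $\varphi(0,0)=1$, Hadamard's theorem gives (9).

For small $s$, the function $g=-\varphi'/\varphi$ satisfies
$$-\eta d\,g'+vg=s-\eta d\,g^2,\qquad g(1)=0,\qquad \log\varphi(0,s)=\int_0^1g .$$
Expanding $g=sg_1-s^2g_2+\cdots$ gives $T_1=\int g_1$ and $T_2=2\int g_2$, where
$$-\eta d\,g_1'+vg_1=1,\qquad-\eta d\,g_2'+vg_2=\eta d\,g_1^2,\qquad g_1(1)=g_2(1)=0.\tag{10}$$
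Apply (8) to $g_1$ and to $g_1-1/v$. This gives $\|g_1\|_\infty=O(1)$ and $\|g_1-1/v\|_1=O(\eta)$.

Next, $g_2-\eta d/v^3$ has boundary value $O(\eta)$. Its right side is $\eta d\,(g_1^2-v^{-2})+\eta^2d\,(d/v^3)'$, which is $O(\eta^2)$ in $L^1$. So $\|g_2-\eta d/v^3\|_1=O(\eta^2)$. ∎

**Lemma 7.** Consider viscous channels with $\eta_k\to0$, $\tau^k\to\tau$ and $a^k\to a$. Let $t_k=\tau^k+o(\sqrt{\eta_k})$. Then, locally uniformly in $\sigma\in\mathbb R$,
$$\big\|e^{-\sigma t}h^k-e^{-\sigma\tau}N(t_k,2a\eta_k)\big\|\to0 .$$

*Proof.* Put $c_\alpha=1/(\sqrt{\eta_k}\lambda_\alpha)$. By Lemma 6 and the bound $\lambda_1\ge R_\eta$,
$$\max c_\alpha\to0,\qquad\sum c_\alpha-t_k/\sqrt{\eta_k}\to0,\qquad\sum c_\alpha^2\to2a .$$
The image of $h^k$ under $t\mapsto(t-t_k)/\sqrt{\eta_k}$ has Fourier transform
$$e^{i\xi t_k/\sqrt{\eta_k}}\prod_\alpha(1+i\xi c_\alpha)^{-1}\longrightarrow e^{-a\xi^2}.$$
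Since $\sum_{\alpha<\beta}c_\alpha^2c_\beta^2\to2a^2>0$, this transform is eventually bounded in modulus by the integrable function $(1+a^2\xi^4)^{-1/2}$. By Fourier inversion the densities converge pointwise, and by Scheffé's lemma they converge in $L^1$. This proves the case $\sigma=0$.

By Lemma 6, $f^k(\sigma)\to e^{-\sigma\tau}$ locally uniformly. The general case now follows from the Cauchy–Schwarz inequality:
$$\|(e^{-\sigma t}-e^{-\sigma\tau})h^k\|^2\le f^k(2\sigma)-2e^{-\sigma\tau}f^k(\sigma)+e^{-2\sigma\tau}\to0 .\qquad∎$$

## 4. Proofs of Theorem 1 and Corollary 2

We invert the limiting problem once, in a Banach algebra independent of $k$, and then transfer the inverse to each $S_k$. Let $\mathcal M$ be the convolution algebra of finite complex measures on $\mathbb R$. Let $\mathcal M_+$ be the closed subalgebra of measures supported in $[0,\infty)$.

**Step 1: making the relations exact.** For $m\in\Lambda$ we have $m\cdot\tau=0$. Also, $\tau^k-\tau$ lies in the coordinate subspace $\mathbb R^V$. Let $W$ be the orthogonal complement, within $\mathbb R^V$, of
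$$\{x\in\mathbb R^V:m\cdot x=0\ \ \forall m\in\Lambda\}.$$
Let $\nu^k$ be the orthogonal projection of $(\tau^k-\tau)/\sqrt{\eta_k}$ onto $W$. Then
$$m\cdot\nu^k=m\cdot\tau^k/\sqrt{\eta_k}\to\ell(m)\qquad(m\in\Lambda).$$
These linear forms separate the points of $W$. So $\nu^k$ converges to some $\nu\in\mathbb R^V$, and $m\cdot\nu=\ell(m)$ on $\Lambda$.

Put $\tilde\tau^k=\tau^k-\sqrt{\eta_k}\,\nu^k$. Then
$$m\cdot\tilde\tau^k=0\quad(m\in\Lambda),\qquad|m\cdot\tilde\tau^k|/\sqrt{\eta_k}\to\infty\quad(m\notin\Lambda).\tag{11}$$

Let $H=\{\theta\in(\mathbb R/2\pi\mathbb Z)^n:m\cdot\theta\equiv0\ \forall m\in\Lambda\}$, the dual group of $\Gamma=\mathbb Z^n/\Lambda$. Put $G_j=N(\nu_j,2a_j)$ for $j\in V$, and $G_j=\delta_0$ otherwise. Each transform $\widehat G_j(\xi)=e^{-i\nu_j\xi-a_j\xi^2}$ extends continuously to $\mathbb R\cup\{\infty\}$.

The congruences defining $Q$ say that $\theta-\xi\nu\in H$. Hence
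$$Q=\big\{\big(e^{-i\theta_j}\widehat G_j(\xi)\big)_j:\ \theta\in H,\ \xi\in\mathbb R\cup\{\infty\}\big\}.\tag{12}$$

**Step 2: the limiting algebra.** Let
$$\mathcal A=\ell^1\big(\Gamma;\ \mathbb C\delta_0\oplus L^1(\mathbb R)\big),$$
a commutative unital convolution algebra of measures on $\Gamma\times\mathbb R$. It contains $X_j=\delta_{[e_j]}\otimes G_j$, where $e_j$ is the $j$th basis vector of $\mathbb Z^n$.

A character of $\mathcal A$ restricts on $\ell^1(\Gamma)$ to the Fourier transform at some $\theta\in H$. It restricts on $\mathbb C\delta_0\oplus L^1(\mathbb R)$ to the Fourier transform at some $\xi\in\mathbb R\cup\{\infty\}$. By (12), it therefore sends $(X_j)_j$ to a point of $Q$. Gelfand's theorem and Cramer's rule show that
$$B_\sigma=I-K\operatorname{diag}(e^{-\sigma\tau_j}X_j)$$
is invertible over $\mathcal A$ for every $\sigma>\Sigma$.

By (11), the map $([m],r)\mapsto m\cdot\tilde\tau^k+\sqrt{\eta_k}\,r$ is a well-defined group homomorphism $\Gamma\times\mathbb R\to\mathbb R$. Pushing measures forward gives a unital algebra homomorphism $\pi_k:\mathcal A\to\mathcal M$ of norm one. We have
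$$\pi_kX_j=N(\tilde\tau_j^k+\sqrt{\eta_k}\,\nu_j,\ 2a_j\eta_k)\quad(j\in V),\qquad \pi_kX_j=\delta_{\tau_j}\quad(j\notin V).$$
Lemma 7 thus gives
$$\|e^{-\sigma t}h_j^k-e^{-\sigma\tau_j}\pi_kX_j\|\to0\quad\text{locally uniformly in }\sigma.\tag{13}$$

**Step 3: the upper bound and part (b).** Fix $\sigma_0>\Sigma$. Choose $\sigma_1>\sigma_0$ with $\sum_{i,j}|K_{ij}|e^{-\sigma_1\tau_j}<1/2$. Put
$$B^k_\sigma=I-K\operatorname{diag}(e^{-\sigma t}h_j^k).$$
For large $k$ this is a matrix over $\mathcal M_+$, norm-continuous in $\sigma\in[\sigma_0,\sigma_1]$.

The inverses $\pi_k(B_\sigma^{-1})$ of $\pi_kB_\sigma$ are bounded uniformly in $k$ and $\sigma\in[\sigma_0,\sigma_1]$. By (13) and a Neumann series, for large $k$ all these $B^k_\sigma$ are invertible over $\mathcal M$, with uniformly bounded inverses.

We claim that the inverses have entries in $\mathcal M_+$. For fixed large $k$, consider the set of $\sigma\in[\sigma_0,\sigma_1]$ for which this holds. It is closed, because inversion is continuous and $\mathcal M_+$ is closed. It is open, because the invertible matrices over $\mathcal M_+$ form an open set. It contains $\sigma_1$, by a Neumann series. So it is the whole interval.

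Taking Laplace transforms at $\sigma=\sigma_0$ shows that $\Delta_k$ has no zero in $\operatorname{Re}s\ge\sigma_0$. Thus $\limsup\sigma(S_k)\le\Sigma$. Moreover, the solution of (7) is given by
$$e^{-\sigma_0t}u=(B^k_{\sigma_0})^{-1}*\big(Ke^{-\sigma_0t}z(\cdot,1)\big).\tag{14}$$
Young's inequality, Lemma 5 and (6) now give (4).

**Step 4: the lower bound.** Put $q^k_j(\omega)=e^{-i\omega\tilde\tau_j^k}\widehat G_j(\sqrt{\eta_k}\,\omega)$. We claim that
$$\operatorname{dist}\big(q,q^k(\mathbb R)\big)\to0\qquad\text{for each }q\in Q.$$
By density, it suffices to treat a point of (12) with parameters $(\theta,\xi)$ and $\xi$ finite.

Let $J$ be a small interval around $\xi$, and let $\omega$ be uniformly distributed on $J/\sqrt{\eta_k}$. By (11), the $m$th Fourier coefficient of the law of $\omega\tilde\tau^k$ modulo $2\pi$ equals $1$ for $m\in\Lambda$, and tends to $0$ otherwise. These laws therefore converge weakly to the Haar measure of $H$. For large $k$, any given neighbourhood of $\theta$ thus contains a point $\omega\tilde\tau^k$ with $\sqrt{\eta_k}\,\omega\in J$. The claim follows.

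Given $q\in Q$, choose $\omega_k$ with $q^k(\omega_k)\to q$. Take Fourier transforms in (13), and use the uniform continuity of $\widehat G_j$. This gives $f_j^k(s+i\omega_k)\to q_je^{-s\tau_j}$ locally uniformly in $s\in\mathbb C$. Hence
$$\Delta_k(s+i\omega_k)\to\det\big(I-K\operatorname{diag}(q_je^{-s\tau_j})\big).$$
The limit tends to $1$ as $s\to+\infty$, so it is not identically zero. If it vanishes at a real $\sigma$, Hurwitz's theorem gives $\liminf\sigma(S_k)\ge\sigma$. This proves (a).

**Step 5: part (c).** Choose $\sigma'$ with $\max\{\sigma(S),-R_\eta\}<\sigma'<\sigma$. On $\operatorname{Re}s>\sigma'$, the function $\Delta$ is bounded and has no zeros. It tends uniformly to $1$ as $\operatorname{Re}s\to\infty$.

Suppose that $\Delta(s_k)\to0$ with $\operatorname{Re}s_k\ge\sigma$. Then $\operatorname{Re}s_k$ is bounded. By Montel's theorem, a subsequence of $\Delta(\cdot+i\operatorname{Im}s_k)$ converges to a function that has a zero but is not identically zero. This contradicts Hurwitz's theorem. So $\inf_{\operatorname{Re}s\ge\sigma}|\Delta|>0$.

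We use the following classical result [7, Theorem 4.18.6]: an element of $\mathcal M_+$ without singular continuous part is invertible in $\mathcal M_+$ if its Laplace transform is bounded away from zero on $\operatorname{Re}s\ge0$.

By (9), the viscous $h_j$ have integrable Fourier transforms, hence densities. The result therefore applies to the determinant of $I-K\operatorname{diag}(e^{-\sigma t}h_j)$. We conclude as in (14). ∎

**Proof of Corollary 2.** If (a) failed, counterexamples with $c=1/k$ would form a regular sequence with the nominal $\tau$, $a$ and $\ell$. Their abscissas would tend to $\Sigma_0<0$, a contradiction.

For (b), take $\nu^0$ with rationally independent coordinates. If no $\nu=k\nu^0$ works, there are systems with
$$\eta_k\le k^{-4},\qquad \tau^k=\tau+k\sqrt{\eta_k}\,\nu^0,\qquad \sigma(S_k)\le0.$$
A regular subsequence has $\Lambda=\{0\}$, so $Q$ contains the whole unit torus. The continuous function $\sigma\mapsto\max_\theta\rho(K\operatorname{diag}e^{i\theta_j-\sigma\tau_j})$ exceeds $1$ at $0$ and tends to $0$ at $+\infty$. It therefore equals $1$ at some $\sigma>0$. A common rotation of the phases makes $1$ an eigenvalue there. So $\Sigma>0$, contradicting Theorem 1. ∎

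## 5. Proof of Theorem 3

Realize the delay in (1) as a third, inviscid channel with $\tau_3=1$. Then
$$K=\begin{pmatrix}0&1&-1\\1&0&0\\1&0&0\end{pmatrix},\qquad\Delta=1-f_1(f_2-e^{-s}).$$

**Part (a).** It suffices to consider regular sequences. Here $\tau=(1,1,1)$ and $a=(1,1,0)$. Every $m\in\Lambda$ has coordinate sum zero, so $Q$ is invariant under multiplication by unimodular scalars. Therefore
$$e^{2\Sigma}=\max_{q\in Q}|q_1|\,|q_2-q_3| .$$
For $m^0=(0,1,-1)$ we have $\ell(m^0)=-\mu$.

If $\mu$ is finite, then $q_2/q_3=e^{-\xi^2+i\mu\xi}$, and every $\xi$ occurs by (12). The maximum is $M(\mu)$.

If $\mu$ is infinite, no nonzero multiple of $m^0$ lies in $\Lambda$. Then $\theta\mapsto\theta_2-\theta_3$ maps $H$ onto the circle. The maximum is $2$, attained at $\xi=0$.

It remains to check the properties of $M$. It is clearly even and continuous, with $M(0)=1/4$. The choice $\xi=\pi/\mu$ shows that $M(\mu)\to2$ as $\mu\to\infty$. Let $0\le\mu<\mu'<\infty$, and let $\xi_0>0$ be a maximizer for $\mu$.

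* If $\mu'\xi_0\le\pi$, the same $\xi_0$ gives $M(\mu')>M(\mu)$.
* Otherwise $\xi'=\pi/\mu'<\xi_0$, and $M(\mu')\ge e^{-\xi'^2}(1+e^{-\xi'^2})>e^{-\xi_0^2}(1+e^{-\xi_0^2})\ge M(\mu)$.

So $M$ is strictly increasing. For $c<\mu_*$, a subsequence argument now gives stability for all $|\varepsilon|\le c\sqrt\eta$ when $\eta$ is small. For $c>\mu_*$, the error $\varepsilon=c\sqrt\eta$ gives instability when $\eta$ is small. Hence $\varepsilon_*\sim\mu_*\sqrt\eta$.

**Part (b).** Let $v=d=1$ and $F(s)=e^sf(s)$. With $\varrho=\sqrt{1+4\eta s}$, solving the channel equation gives
$$f(s)=\frac{2\varrho\,e^{(1-\varrho)/(2\eta)}}{1+\varrho-(1-\varrho)e^{-\varrho/\eta}} .$$
For $|\eta s|\le1/8$, Taylor expansion gives $F=e^\psi$ with
$$\psi(s)=\eta s+\eta s^2-2\eta^2s^3+5\eta^3s^4+O\big(\eta^2|s|^2+\eta^4|s|^5+e^{-1/(2\eta)}\big).\tag{15}$$

Put $\gamma=\ln2$, $\Omega=\sqrt{\gamma/\eta}$ and $\kappa=\sqrt{\gamma\eta}$. Let $s=-\gamma+i(\Omega+\beta)$ with $\beta\in\mathbb C$ and $|\beta|\le\Omega$. Up to $O(\eta(1+|\beta|)^2)$, the first three terms of (15) are
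$$i\kappa,\qquad-\gamma-2\kappa\beta-2i\gamma\kappa,\qquad2i\gamma\kappa .$$
The other terms are $O(\eta)$. So $\psi=-\gamma+\kappa(i-2\beta)+O(\eta(1+|\beta|)^2)$, and
$$(2F-1)^2=\gamma\eta(2\beta-i)^2+O\big(\eta^{3/2}(1+|\beta|)^3\big).\tag{16}$$

The characteristic equation is $e^{2s}=F(F-1)$. Write $s=-\gamma+i\omega+\zeta$, with $\omega\in\frac\pi2+\pi\mathbb Z$ and $|\operatorname{Im}\zeta|\le\pi/2$. Put $b=\omega-\Omega$, so that $\beta=b-i\zeta$. The equation becomes
$$e^{2\zeta}=1-(2F-1)^2 .\tag{17}$$

Consider any family of roots with $\operatorname{Im}s\ge0$ and $\operatorname{Re}s\to-\gamma$. Lemma 7 gives $F(s)=r+o(1)$, where $r=e^{-\eta(\operatorname{Im}s)^2}$. Taking moduli in the characteristic equation gives $r(1-r)\to1/4$, so $r\to1/2$. Hence $\sqrt\eta\,b\to0$ and, by (17), $\zeta\to0$.

Take logarithms in (17) and use (16). We obtain first $\zeta=O(\eta(1+|b|)^2)$, and then
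$$\operatorname{Re}s+\gamma=\gamma\eta\big(\tfrac12-2b^2\big)+O\big(\eta^{3/2}(1+|b|)^3\big).\tag{18}$$

For the lower bound, choose $\omega$ with $|b|=D_\eta$. On $|\zeta|\le1$ we have $(2F-1)^2=O(\eta)$. Rouché's theorem gives a root of (17) with $\zeta=O(\eta)$, and (18) applies to it.

For the upper bound, choose roots with $\operatorname{Im}s\ge0$ and $\operatorname{Re}s\ge\sigma_\eta-\eta^2$. By (a) with $\mu=0$, they satisfy $\operatorname{Re}s\to-\gamma$. The error in (18) is then $o(\eta(1+b^2))$, so comparison with the lower bound shows that $b$ stays bounded. Since $|b|\ge D_\eta$, (18) gives the upper bound.

**Part (c).** With $X=(1-x)/(\eta\tau)$, the solutions of (10) are
$$g_1=\tau(1-e^{-X}),\qquad g_2=\eta\tau^3(1-2Xe^{-X}-e^{-2X}).$$
Hence $|T_1-\tau|\le\eta\tau^2$ and $T_2\ge2\eta\tau^3-5\eta^2\tau^4$. The hypothesis gives $|T_1-1|\le\sqrt{T_2}$.

For real $\omega$, put $Y=\omega^2T_2$. By (9) and the inequality $|x-\arctan x|\le|x|^3/3$, we can write $e^{i\omega}f(i\omega)=re^{i\theta}$ with
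$$r^{-2}\ge1+Y,\qquad|\theta|\le\sqrt Y+Y^{3/2}/3 .$$
Let $P=f(f-e^{-s})$, so that $\Delta=1-P$. If $Y\ge5/3$, then $r^2\le3/8$ and $|P(i\omega)|\le r+r^2<1$. If $Y\le5/3$, then
$$|P(i\omega)|^2=r^2(1-r)^2+2r^3(1-\cos\theta)\le\frac1{16}+\frac{Y(1+Y/3)^2}{(1+Y)^{3/2}}<1,$$
because the last fraction increases on $[0,2]$ and is below $0.93$ at $5/3$.

By (9), $P$ is holomorphic on $\operatorname{Re}s\ge-\lambda_1/2$ and tends to $0$ at infinity there. So $\Delta$ has finitely many zeros in this half-plane. By the maximum principle it has none with $\operatorname{Re}s\ge0$. The abscissa is therefore negative, and Theorem 1(c) applies.

**Part (d).** Now $\Delta=1+2k_1f-f^2+k_2fe^{-s}$ and $Q=\{e^{i\theta}(r,r,1):\theta\in\mathbb R,\ 0\le r\le1\}$. Thus $e^\Sigma$ is the largest modulus of a root of
$$w^2+2k_1rw+r(k_2-r),\qquad0\le r\le1 .$$
Considering the product of the roots gives $e^{2\Sigma}\ge\max_r|r(k_2-r)|$, with equality if $k_1=0$.

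Let $r_0=\sqrt2-1$, so that $1-2r_0=r_0^2$. The maximum is at least $r_0^2$: take $r=r_0$ if $k_2\ge2r_0$, and $r=1$ otherwise. It equals $r_0^2$ when $k_2=2r_0$. ∎

## 6. Proof of Theorem 4

System (2) has the form (3) with $V=\{1\}$, $\tau=(1,1)$ and both rows of $K$ equal to $(1,-1)$. So $\Delta=1+e^{-s}-f$. We keep the notation $F=e^sf$.

**Instability for fixed $\eta$.** For $s=i\omega+\zeta$ with $\omega\in\pi+2\pi\mathbb Z$, the characteristic equation is
$$1-e^{-\zeta}=f(i\omega+\zeta).\tag{19}$$
Let $\omega\to+\infty$. By (9), both $f$ and $f'/f=-\sum_\alpha(s+\lambda_\alpha)^{-1}$ tend to zero, uniformly for $|\zeta|\le1$. Rouché's theorem gives a root $\zeta=f(i\omega)(1+o(1))$.

The argument of $f(i\omega)$ is $-\sum_\alpha\arctan(\omega/\lambda_\alpha)$. It tends to $-\infty$, while its increments between consecutive $\omega$ tend to zero. It therefore lies within $\pi/4$ of $2\pi\mathbb Z$ infinitely often. So infinitely many of these roots have positive real part.

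**An expansion.** Here $Q=\{e^{i\theta}(r,1):\theta\in\mathbb R,\ 0\le r\le1\}$, so $e^\Sigma=\max_r|1-r|=1$. Theorem 1 gives $\tilde\sigma_\eta\to0$. Every root satisfies
$$\operatorname{Re}s=\ln|1-F(s)|.\tag{20}$$

Now put
$$\kappa=(\pi\eta/4)^{1/3},\qquad\Omega=\kappa/\eta,\qquad E=e^{-\eta\Omega^2}=e^{-\pi/(4\kappa)} .$$
We must show that $\tilde\sigma_\eta\sim3e^{-2/3}\kappa E$. For $s=\sigma+i\omega$ with $|\sigma|\le1$ and $0\le\omega\le2\Omega$, (15) gives
$$\operatorname{Re}\psi=-\eta\omega^2+O(\kappa),\qquad\operatorname{Im}\psi=\frac\pi2\Big(\frac\omega\Omega\Big)^3+\kappa(1+2\sigma)\frac\omega\Omega+O(\kappa^2).\tag{21}$$

Let $u=\eta(\omega^2-\Omega^2)$, so that $(\omega/\Omega)^2=1+4\kappa u/\pi$. In this range, for $u\ge-1$,
$$\operatorname{Im}\psi-\frac\pi2=\kappa(3u+1)+O\big(\kappa|\sigma|+\kappa^2(1+u^2)\big).$$
Since $-\operatorname{Re}F=|F|\sin(\operatorname{Im}\psi-\pi/2)$, we get, uniformly,
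$$-\operatorname{Re}F(s)=\kappa E\big[(3u+1)e^{-u}+O(|\sigma|+\kappa)\big].\tag{22}$$
The function $(3u+1)e^{-u}$ has maximum $3e^{-2/3}$, attained at $u=2/3$.

**Lower bound.** Choose $\omega\in\pi+2\pi\mathbb Z$, $\omega>0$, with $u=2/3+O(\kappa)$. On the unit disc centred at $i\omega$ we have $f=O(E)$. By Rouché's theorem, (19) has a root $\zeta=O(E)$. By (20) and (22), its real part is
$$-\operatorname{Re}F+O(E^2)=(3e^{-2/3}+o(1))\kappa E .$$

**Upper bound.** Let $s=\sigma+i\omega$ be a root with $\sigma>0$ and $\omega\ge0$. Then $\sigma\le\tilde\sigma_\eta=o(1)$. There are three ranges of $\omega$.

* If $\omega\le0.8\,\Omega$, then (21) gives $|F|\le1+o(1)$ and $|\operatorname{Im}\psi|\le0.256\pi+o(1)$. But $|1-F|>1$ requires $|F|>2\cos\operatorname{Im}\psi$. This is impossible for small $\eta$, since $0.256<1/3$.

* If $\omega\ge2\Omega$, then (9) shows that $|F|$ decreases with $\omega$. So $\sigma\le|F(s)|\le|F(\sigma+2i\Omega)|=O(E^4)$.

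* If $0.8\,\Omega\le\omega\le2\Omega$, then $|F|^2=O(E^{1.28})=o(\kappa E)$, and (20) gives $\sigma\le-\operatorname{Re}F+o(\kappa E)$. For $u\ge-1$, apply (22). For $u\le-1$, the inequality $(\omega/\Omega)^3\le(\omega/\Omega)^2$ and (21) give
$$0<\operatorname{Im}\psi\le\pi/2+\kappa(2u+1+o(1))<\pi/2,$$
so $\operatorname{Re}F>0$ and $\sigma=o(\kappa E)$.

In all cases $\sigma\le(3e^{-2/3}+o(1))\kappa E$, uniformly over the roots. ∎
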